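\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage[super]{cite}
\newcommand{\MSb}{\overline{\rm MS}}
\newcommand{\as}{\alpha_s}
\newcommand{\cE}{{\cal E}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf THE COLOR-OCTET PARAMETER IN DECAYS OF P-WAVE QUARKONIA\\
FROM WEAK TO STRONG COUPLING}

\vskip 0.8cm
ABSTRACT
\end{center}
\begin{quote}
The annihilation rates of P-wave quarkonia depend on a color-singlet
parameter $H_1$ and a color-octet parameter $H_8$. We derive a
factorization formula for $H_8/H_1$ that holds for any ratio of the
binding energy to the QCD scale $\Lambda$. It is a spectral integral of
the chromoelectric correlator against a kernel, which we compute to all
orders in Coulomb exchange. For Coulombic states, it gives $H_8/H_1$ with
no free parameter, including the constant under the logarithm. For
confined states, it shows that the universal ratio now in use is an upper
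bound. We compute the leading correction to that ratio, which is of
relative order $\as\sqrt{M/\Lambda}$. We also obtain the two-loop mixing
of $H_8$ with $H_1$.
\end{quote}

A heavy quark and antiquark of mass $M$ must come within a distance of
about $1/M$ in order to annihilate. Their annihilation rate in a meson is
therefore a perturbative coefficient times the probability of finding
them at one point. For an S~wave, a single such probability suffices at
leading order in the velocity $v$. Bodwin, Braaten, and Lepage
showed\cite{bbl92} that a P~wave requires two:
\begin{equation}
\Gamma(^{2S+1}{\rm P}\to X)=
H_1\,\widehat\Gamma_1\bigl(Q\bar Q(^{2S+1}{\rm P})\to X\bigr)
+H_8(\mu)\,\widehat\Gamma_8\bigl(Q\bar Q(^{2S+1}{\rm S})\to X\bigr).
\label{fact}
\end{equation}
In nonrelativistic QCD (NRQCD),\cite{bbl95}
$H_1=\langle{\cal O}_1({\rm P})\rangle/M^4=9|R'(0)|^2/(2\pi M^4)$ and
$H_8=\langle{\cal O}_8({\rm S})\rangle/M^2$. Here ${\cal O}_1({\rm P})$
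and ${\cal O}_8({\rm S})$ are the four-fermion operators for a
color-singlet P~wave and a color-octet S~wave, and $R$ is the radial wave
function. We define $H_8(\mu)$ in the $\MSb$ scheme, in which the
$\widehat\Gamma$'s are known through order $\as^3$.\cite{petrelli}

Two expressions for $H_8$ are available. The first is the
leading-logarithmic estimate of Ref.~\citen{bbl92},
$H_8\sim(16\as/27\pi)\ln(M/B)\,H_1$, where $B$ is the binding energy. It
leaves the constant under the logarithm undetermined. The second was
derived by Brambilla, Eiras, Pineda, Soto, and Vairo\cite{bepsv} for
$Mv^2\ll\Lambda$. It involves the Euclidean correlator of two
chromoelectric fields joined by an adjoint Wilson line $\Phi$,
\begin{equation}
\cE(t)=\langle0|gE^{ia}(t)\,\Phi^{ab}(t,0)\,gE^{ib}(0)|0\rangle
=\int d\omega\,\sigma(\omega)\,e^{-\omega t},\qquad \sigma\ge0 ,
\end{equation}
and it reads
\begin{equation}
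H_8=\frac{\cE_3}{27}\,H_1,\qquad
\cE_n\equiv\frac16\int_0^\infty dt\,t^n\,\cE(t).
\label{E3}
\end{equation}
The moment $\cE_3$ has recently been computed on the lattice and used to
predict the $\chi_c$ and $\chi_b$ widths.\cite{lattice}

Eq.~(\ref{E3}) has two shortcomings. First, it neglects corrections in
$\as\sqrt{M/\Lambda}$, which is not small for charm or bottom. Brambilla,
Pineda, Soto, and Vairo\cite{sqrt} identified this parameter and computed
the leading corrections for S~waves. For P-wave decays they gave only an
order-of-magnitude estimate, and they left open the case
$\Lambda\sim M\as^2$, in which the corrections must be summed. Second,
the Wilson line has a self-energy whose finite part is a matter of
convention, with an ambiguity of order $\Lambda$.\cite{balipineda}
Changing it multiplies $\cE(t)$ by $e^{-\delta t}$ and so changes $\cE_3$
by a relative amount of order one. $H_8$ cannot depend on this choice.

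Both shortcomings have the same origin. When the singlet pair emits light
quanta of energy $\omega$, it becomes a virtual octet pair, which can
travel a distance of about $1/\sqrt{M\omega}$ before it annihilates.
Eq.~(\ref{E3}) ignores the forces between the quarks over that distance.
However, the distance is much less than $1/\Lambda$ whenever
$M\gg\Lambda$. The forces are then perturbative, even if the meson as a
whole is bound by confinement, and they can be included exactly.

To state the result, we write the meson mass as $2M+E$, and we denote the
perturbative singlet and octet potentials by $V_s$ and $V_o$. Let $u$ and
$w$ be the solutions of
\begin{align}
u''&=\bigl[\,2/r^2+M(V_s-E)\bigr]u, & u&\to r^2\ \ (r\to0),
\label{ueq}\\
w''&=\bigl[\,\kappa^2+MV_o\bigr]w, & w(0)&=1,\quad w(\infty)=0,
\label{weq}
\end{align}
where $\kappa^2=M(\omega-E)$. We assume that $M\gg\Lambda$ and that the
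meson lies below the spectrum of $\sigma$, so that
$\omega-E\gtrsim\Lambda$ on its support. As in Refs.~\citen{bepsv} and
\citen{sqrt}, we neglect components of the meson that consist of a
singlet pair plus light hadrons. We assume nothing about $E/\Lambda$ or
$M\as^2/\Lambda$. The new factorization theorem is
\begin{equation}
H_8=\frac{H_1}{27}\int\frac{d\omega}{\omega^4}\,\sigma(\omega)\,
K^2(\omega),\qquad
K(\omega)=\frac{M^2\omega^2}{6}\int_0^\infty dr\,r\,w(r)\,u(r).
\label{main}
\end{equation}
The ultraviolet divergence of the $\omega$ integral is to be subtracted
as in Eq.~(\ref{sub}) below. The corrections are of relative order $v^2$,
$\Lambda/M$, and $\as^2$, provided that the potentials are taken through
one loop. The function $\sigma$ is the same for all heavy flavors and
levels, and the meson enters $K$ only through $M$ and $E$.

Our derivation is an effective-field-theory argument, with the same
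status as those for Eqs.~(\ref{fact}) and (\ref{E3}). It uses the
multipole expansion with an intermediate octet, which goes back to
Voloshin, Peskin, and Leutwyler.\cite{vpl} That method has been applied
to octet matrix elements of Coulombic states in radiative $\Upsilon$
decay and in exclusive processes,\cite{coulombic} and the analogous
photon effect has been computed for $\chi_{cJ}\to\ell^+\ell^-$.\cite{jia}
To our knowledge, Eq.~(\ref{main}) and the kernel that we give below have
not been obtained before.

At separations $r\ll1/\Lambda$, the meson is described by weakly coupled
potential NRQCD.\cite{pnrqcd} Its state has a singlet component
$\Psi_s({\bf r})$ and an octet component $\Psi_o^a({\bf r})$, each a
vector in the Hilbert space of the light fields. They satisfy
\begin{align}
(h_s+H_L-E)\,\Psi_s&=\tfrac1{\sqrt6}\,{\bf r}\cdot g{\bf E}^a\,\Psi_o^a+\dots,
\nonumber\\
(h_o+H_L-E)\,\Psi_o^a&=\tfrac1{\sqrt6}\,{\bf r}\cdot g{\bf E}^a\,\Psi_s+\dots.
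\label{coupled}
\end{align}
Here $h_{s,o}=-\nabla^2/M+V_{s,o}$, and $H_L$ is the Hamiltonian of the
light fields, with a static adjoint source in the second line. The
quark spins are spectators at this order. The matrix elements are
\begin{equation}
\langle{\cal O}_1({\rm P})\rangle=6\,\|\nabla\Psi_s(0)\|^2,\qquad
\langle{\cal O}_8({\rm S})\rangle=\sum_a\|\Psi_o^a(0)\|^2 .
\label{ops}
\end{equation}

We first neglect the right side of the singlet equation. Then
$\Psi_s=\psi({\bf r})|0\rangle$, and a P~wave that is regular at the
origin must have the form $\psi=\hat{\bf r}\cdot\nabla\psi(0)\,u(r)/r$.
Next we project the octet equation onto an eigenstate $|n\rangle$ of
$H_L$ with energy $\omega$. The Green function of $h_o+\omega-E$, with
one point at the origin, is $Mw(r)/(4\pi r)$. The angular integration
gives $\delta^{ij}/3$, and so
\begin{equation}
\langle n|\Psi_o^a(0)\rangle
=\frac{\langle n|g{\bf E}^a|0\rangle\cdot\nabla\psi(0)}{\sqrt6}\;
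\frac M3\int_0^\infty dr\,r\,w\,u
=\frac{\langle n|g{\bf E}^a|0\rangle\cdot\nabla\psi(0)}{\sqrt6}\;
\frac{2K}{M\omega^2}.
\end{equation}
By rotational invariance, the sum over $n$ and $a$ of
$\langle0|gE^{ia}|n\rangle\langle n|gE^{ja}|0\rangle$ at fixed $\omega$
is $\sigma(\omega)\delta^{ij}/3$. Hence
$\langle{\cal O}_8\rangle=(2/9M^2)|\nabla\psi(0)|^2\int
d\omega\,\sigma K^2/\omega^4$. Together with Eq.~(\ref{ops}), this is
Eq.~(\ref{main}).

Two steps need justification. The first is the use of
Eq.~(\ref{coupled}) for a meson that may be as large as $1/\Lambda$.
Since $V_o$ is repulsive, $w\le e^{-\kappa r}$, and our assumptions give
$\kappa\gtrsim\sqrt{M\Lambda}\gg\Lambda$. Thus, octet pairs produced at
$r\gtrsim1/\Lambda$ reach the origin with an exponentially small
amplitude. Long distances matter only because they determine $E$ and
$\nabla\psi(0)$. For $E<0$, the function $u$ can grow as $e^{\gamma r}$,
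where $\gamma=\sqrt{-ME}<\kappa$, but this does not alter the conclusion.
If $|E|\lesssim\Lambda$, then $\kappa-\gamma$ is comparable to $\kappa$.
If $|E|\gg\Lambda$, the state is Coulombic and $u$ is its normalizable
wave function.

The second step is the neglect of the remaining interactions. Let $Q$ be
the largest of $\omega$, $|E|$, and $\Lambda$, and let $\xi=\sqrt{Q/M}$.
The relevant separations are $r\sim1/(M\xi)$, and the field strengths are
at most of order $Q^2$. In units of $Q$, the static potentials are of
order $\as/\xi$, and we have kept them to all orders. The dipole coupling
is of order $\xi$. Every term in the Hamiltonian that carries no explicit
factor of $\as$ is a polynomial in ${\bf r}$ and the relative momentum.
It is of order $\xi^j$, where $j$ is even or odd according to the degree
of the polynomial. A transition from a P~wave to an S~wave requires an
odd total degree, so these terms first correct the amplitude at relative
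order $\xi^2$. The relativistic corrections to the potentials are of
order $\as\xi$ and $\as^2$, and the loop correction to the dipole
coupling is of order $\as^2$.\cite{pnrqcd} At large $\omega$, positive
powers of $\xi$ give scaleless integrals in dimensional regularization,
unless they are compensated by powers of $\as/\xi$. Such products are of
order $\as^2$ or higher. This establishes the error estimate given after
Eq.~(\ref{main}).

The kernel can be found exactly for the Coulomb potentials
$V_s=-4\as/3r$ and $V_o=\as/6r$. We set $b=2M\as/3$ and $\nu=b/8\kappa$.
The solution of Eq.~(\ref{weq}) is
\begin{equation}
w(r)=\int_\kappa^\infty ds\,x'(s)\,e^{-sr},\qquad
x(s)=\Bigl(\frac{s-\kappa}{s+\kappa}\Bigr)^{\nu}.
\end{equation}
Indeed, $x$ rises from 0 to 1, so $w(0)=1$. Also,
$(s^2-\kappa^2)x'=2\kappa\nu x$, so an integration by parts gives
$w''-\kappa^2w=2\kappa\nu\,w/r=MV_o\,w$. For the singlet, we put
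$\phi=ru$, which turns Eq.~(\ref{ueq}) into
$r\phi''-2\phi'+(2b+MEr)\phi=0$. The Laplace transform $L(s)$ of $\phi$
then obeys $(s^2+ME)L'=(2b-4s)L$, with $L\to6/s^4$ at large $s$. We solve
this equation and use $\int dr\,rwu=\int L\,dx$ to obtain
\begin{equation}
K(\omega)=\int_\kappa^\infty ds\,x'(s)
\Bigl(\frac{M\omega}{s^2+ME}\Bigr)^{2}
\exp\Bigl[-2b\int_s^\infty\frac{ds'}{s'^2+ME}\Bigr].
\label{kernel}
\end{equation}
This holds for either sign of $E$, provided that $\omega>\max(0,E)$.
Now $x'(s)\,ds$ is a probability measure, and $s^2+ME\ge M\omega$
throughout the range of integration. Therefore
\begin{equation}
0<K(\omega)<1 .
\label{bound}
\end{equation}
As $\as\to0$, the measure concentrates at $s=\kappa$, and $K\to1$ for
every $E$. At large $\omega$, $1-K$ falls as $\omega^{-1/2}$.

It follows that the ultraviolet divergence in Eq.~(\ref{main}) is the
same as for $K=1$. We split the integral at an arbitrary energy
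$\omega_c\gg\Lambda$:
\begin{equation}
\frac{H_8(\mu)}{H_1}=\frac1{27}\int^{\omega_c}\frac{d\omega}{\omega^4}\,\sigma K^2
-\frac1{27}\int_{\omega_c}^\infty\frac{d\omega}{\omega^4}\,\sigma\,(1-K^2)
+T(\mu,\omega_c).
\label{sub}
\end{equation}
Here $T$ is the subtracted contribution of $\omega>\omega_c$ with $K=1$.
In $D=3-2\epsilon$ spatial dimensions, the free amplitude
$[(\omega-\nabla^2/M)^{-1}r^ir^j](0)=2\delta^{ij}/M\omega^2$ is
independent of $D$, while the rotational average gives $1/D$ in place of
$1/3$. At lowest order,
\begin{align}
\frac3D\,\sigma(\omega)&=\frac3D\,8g^2(D-1)\int\frac{d^Dk}{(2\pi)^D}\,
\frac k2\,\delta(\omega-k)\nonumber\\
&=\frac{16\as}{\pi}\,\omega^3\Bigl(\frac{\mu}{2\omega}\Bigr)^{2\epsilon}
\Bigl[1+\frac53\,\epsilon+O(\epsilon^2)\Bigr].
\end{align}
Integrating over $\omega$ and dropping the pole, we find
\begin{equation}
T=\frac{16\as}{27\pi}\Bigl[\ln\frac{\mu}{2\omega_c}+\frac56\Bigr]+O(\as^2).
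\label{T}
\end{equation}
The constant $5/6$ is familiar from the Lamb shift. The factor $3/D$ is
needed because the NRQCD counterterm is a pole times the $D$-dimensional
operator ${\cal O}_1$. Without it, $5/6$ becomes $1/2$, and one
reproduces the short-time contribution to $\cE_3$ in Eq.~(7) of
Ref.~\citen{lattice}. We include the factor in $\cE_3(\mu)$, which is
therefore larger by $16\as/3\pi$ than in that convention.

We apply the theorem first to Coulombic states, for which $B\gg\Lambda$.
For $E<0$, we substitute $s=\kappa(1+y)/(1-y)$ in Eq.~(\ref{kernel}) and
define $z=(\kappa-\gamma)/(\kappa+\gamma)$ and $\eta=b/\gamma$. Then
\begin{equation}
K=\nu z^2\int_0^1dy\,y^{\nu-1}\,
\frac{(1-y)^4\,(y+z)^{\eta-2}}{(1+zy)^{\eta+2}} .
\label{Ky}
\end{equation}
The P~level with principal quantum number $n\ge2$ has $\eta=n$ and
\begin{equation}
B_n=\frac{4M\as^2}{9n^2},\qquad
\omega=\frac{4B_nz}{(1-z)^2},\qquad
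\nu=\frac n8\,\frac{1-z}{1+z}.
\end{equation}
As a check, we can replace $V_o$ with $V_s$ by continuing to
$\nu=-b/\kappa$. For $n=2$, Eq.~(\ref{Ky}) then has a pole at the
2P--1S splitting, with residue $32b^2/27M$ in $\omega$. The hydrogenic
1S and 2P wave functions give the same residue directly.

The kernel vanishes as $\omega^2$ at small $\omega$, so the
nonperturbative part of $\sigma$ contributes only at order
$\Lambda^4/B_n^4$. We therefore use $\sigma=16\as\omega^3/\pi$ in
Eq.~(\ref{sub}) and let $\omega_c\to\infty$. The measure is
$d\omega/\omega=(1+z)\,dz/[z(1-z)]$. We add and subtract $z^{2n}$, which
is the value of $K^2$ when $V_o=0$, and use
\begin{equation}
\int_0^{z(\omega_c)}dz\,z^{2n-1}\,\frac{1+z}{1-z}\;\longrightarrow\;
\ln\frac{\omega_c}{4B_n}-S_{2n-1}-S_{2n},\qquad S_m=\sum_{j=1}^m\frac1j .
\end{equation}
The result, at leading order in $\as$, is
\begin{gather}
\frac{H_8(\mu)}{H_1}=\frac{16\as}{27\pi}
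\Bigl[\ln\frac{\mu}{8B_n}+\frac56-S_{2n-1}-S_{2n}-\Delta_n\Bigr],
\label{coul}\\
\Delta_n=\int_0^1\frac{dz}{z}\,\frac{1+z}{1-z}\,\bigl(z^{2n}-K^2\bigr).
\nonumber
\end{gather}
The $\Delta_n$ are pure numbers, so Eq.~(\ref{fact}) now contains only
the wave function.

For the lowest P~level, Euler's integral and Pfaff's transformation give
$K=z^2k$, with
\begin{equation}
k=\frac{24\,(1+z)^{-\nu}}{(\nu+1)(\nu+2)(\nu+3)(\nu+4)}\;
{}_2F_1\Bigl(\nu,\nu+1;\nu+5;\frac{z}{1+z}\Bigr).
\end{equation}
Then $\Delta_2=\frac14\int_0^1dz\,z^3f(z)$, where $f=(1-k^2)/\nu$. The
series converges fast enough to be summed by hand. At
$z=0,\frac14,\frac12,\frac34,1$, it gives $f=2.4733$, $3.1808$, $3.8974$,
$4.6165$, and $16/3$. Quartic interpolation through these points yields
$\Delta_2=0.2975$, and even a straight line between the end points yields
$0.2976$. Thus,
\begin{equation}
H_8(\mu)=\frac{16\as}{27\pi}\,\ln\Bigl(\frac{\mu}{\mu_0}\Bigr)H_1,\qquad
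\mu_0=8\,e^{37/12+\Delta_2}B_2\approx235\,B_2 .
\label{mu0}
\end{equation}
The scale that cuts off the infrared logarithm is more than two hundred
times the binding energy.

We turn next to confined states, for which $\sigma$ starts at an energy
of order $\Lambda$. Since $\cE_3=\int d\omega\,\sigma/\omega^4$,
Eq.~(\ref{sub}) can be written as
\begin{equation}
\frac{H_8(\mu)}{H_1}=\frac1{27}\Bigl[\cE_3(\mu)
-\int\frac{d\omega}{\omega^4}\,\sigma\,(1-K^2)\Bigr]
<\frac{\cE_3(\mu)}{27}.
\label{upper}
\end{equation}
The inequality holds for Coulomb potentials and follows from
Eq.~(\ref{bound}) and the positivity of $\sigma$. To see how large the
difference is, we take $E=0$ and define $\lambda=\as\sqrt{M/\omega}$ and
$\tau=\kappa/s$. Eq.~(\ref{kernel}) becomes
$K=\int\tau^4e^{-4\lambda\tau/3}\,dx$, with $\nu=\lambda/12$. For
$\lambda\le3$, the integrand is largest at $\tau=1$. On the other hand,
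$e^{-4\lambda\tau/3}\ge e^{-4\lambda/3}$, and Jensen's inequality gives
\begin{equation}
\int\tau^4\,dx=\int_0^1x\,d(\tau^4)\ge
\exp\int_0^1\ln x\;d(\tau^4)=e^{-8\nu/3}.
\end{equation}
Hence,
\begin{equation}
e^{-14\lambda/9}\le K\le e^{-4\lambda/3}\qquad(E=0,\ \lambda\le3).
\label{twosided}
\end{equation}

The first term in the expansion of $K$ can be obtained independently of
Eq.~(\ref{kernel}). We keep $E=0$ and replace $\as/r$ in both potentials
with $\as r^{\rho-1}$. To first order, the singlet solution is
$u=r^2-\frac43M\as r^{\rho+3}/[(\rho+1)(\rho+4)]$. The free octet
propagator maps $r^2$ into $(6/M\omega^2)(1+\kappa^2r^2/6)$. Inserting
the correction to $u$, and one factor of $V_o$, we find
\begin{equation}
K=1-\frac{M\as}{\kappa^{\rho+1}}\,F(\rho),\qquad
F(\rho)=\frac{2\,\Gamma(\rho+4)}{9(\rho+1)}+\frac{\Gamma(\rho+1)}6
+\frac{\Gamma(\rho+3)}{36}.
\label{F}
\end{equation}
Since $F(0)=14/9$, we have $K=1-14\lambda/9+O(\lambda^2)$, in agreement
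with the expansion of Eq.~(\ref{kernel}). Eq.~(\ref{F}) also fixes the
scale of the coupling. At one loop, both potentials contain
$\alpha_V(e^{-\gamma_E}/r)$, where $\alpha_V(q)$ is the coupling defined
by the momentum-space potential. From $F'(0)/F(0)=43/56-\gamma_E$, the
coupling in the term linear in $\lambda$ is
$\alpha_V(e^{-43/56}\sqrt{M\omega})$.

One does not need to reconstruct $\sigma$ in order to use these results
on the lattice. The function $K/\omega^2$ is the Laplace transform of
$a(t)=(M/6)[e^{-(h_o-E)t}u](0)$. Therefore Eq.~(\ref{main}) is equivalent
to
\begin{equation}
\frac{H_8}{H_1}=\frac1{27}\int_0^\infty dt\,W(t)\,\cE(t),\qquad
W(t)=\int_0^tdt'\,a(t')\,a(t-t').
\label{W}
\end{equation}
For free quarks, $W=t^3/6$. When $M\as^2$ and $|E|$ are small compared
with $\Lambda$, the expansion of $K$ at fixed coupling gives
\begin{equation}
\frac{H_8}{H_1}=\frac1{27}\Bigl[\cE_3
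-\frac{128}{45}\,\as\sqrt{\frac M\pi}\;\cE_{7/2}+\dots\Bigr].
\label{expand}
\end{equation}
The first term is Eq.~(\ref{E3}). The second is the correction whose
order of magnitude was estimated in Ref.~\citen{sqrt}. It depends
explicitly on $M$, so $H_8/H_1$ is not the same for charm and bottom.

Eq.~(\ref{main}) is also free of the Wilson-line ambiguity. A change in
the self-energy of the adjoint source shifts every $\omega$ by $\delta$
and shifts $V_o$ by $-\delta$, because the static energy $V_o+\omega$
must stay fixed. By Eq.~(\ref{weq}), $K/\omega^2$ depends on $V_o$ and
$\omega$ only through their sum. Thus $H_8$ is unchanged, as long as one
uses the same convention for $\cE(t)$ and $V_o$. Eq.~(\ref{F}) shows the
cancellation at first order: $F(1)=3$ means that a constant in $V_o-V_s$
changes $K$ by $-2(V_o-V_s)/\omega$, just as a shift in $\omega$ would.
No such cancellation is possible if $K$ is set to 1.

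The theorem also gives the evolution of $H_8$ beyond the one-loop
equation of Ref.~\citen{bbl95}. All of the $\mu$ dependence in
Eq.~(\ref{sub}) through order $\as^2$ resides in $T$. The correlator at
next-to-leading order is known,\cite{correlator} and it enters the
lattice analysis of Ref.~\citen{lattice}. For $n_f$ light flavors and
$\beta_0=11-2n_f/3$, it is
\begin{equation}
\cE(t)=\frac{96\as}{\pi t^4}\Bigl[1+\frac{\as}{4\pi}\Bigl(\frac{28}3+4\pi^2
+\frac{2n_f}9+2\beta_0\ln\frac{\mu te^{\gamma_E}}2\Bigr)\Bigr].
\end{equation}
Inverting the Laplace transform, we have
\begin{equation}
\sigma(\omega)=\frac{16\as(2\omega)}{\pi}\,\omega^3
\Bigl[1+\frac{\as}{4\pi}\Bigl(\frac{149}3+4\pi^2-\frac{20n_f}9\Bigr)\Bigr].
\end{equation}
Let $\gamma_{81}=\partial T/\partial\ln\mu$. By definition,
$\partial T/\partial\ln\omega_c=-\sigma(\omega_c)/27\omega_c^3$. We
differentiate Eq.~(\ref{T}) along the line $\mu=2\omega_c$, on which the
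uncalculated constant of order $\as^2$ contributes only at order $\as^3$.
This gives
$\gamma_{81}-\sigma/27\omega_c^3=-(16/27\pi)(5/6)\,\beta_0\as^2/2\pi$, or
\begin{equation}
\gamma_{81}=\frac{16\as}{27\pi}\Bigl[1+\frac{\as}{\pi}
\Bigl(\frac{47}6+\pi^2-\frac{5n_f}{18}\Bigr)\Bigr].
\label{gamma}
\end{equation}
This is the coefficient of $H_1$ in $dH_8/d\ln\mu$. The diagonal
anomalous dimensions begin at order $\as^2$. They do not affect
Eq.~(\ref{gamma}), because $H_8/H_1$ is itself of order $\as$ in
perturbation theory.

The new effects are large for real quarkonia. As an illustration, we take
$E=0$, $\omega=1$~GeV, and the parameters of Ref.~\citen{lattice}:
$M_c=1.76$~GeV, $\as(M_c)=0.316$, $M_b=4.95$~GeV, and $\as(M_b)=0.212$.
Then $\lambda=0.42$ for charm and $0.47$ for bottom, and
Eq.~(\ref{twosided}) gives
\begin{equation}
0.27\lesssim K^2\lesssim0.33\quad(\hbox{charm}),\qquad
0.23\lesssim K^2\lesssim0.29\quad(\hbox{bottom}).
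\end{equation}
Eq.~(\ref{E3}) gives such an intermediate state three to four times too
much weight, and a coupling evaluated at a lower scale would increase the
discrepancy. One must use the full kernel, rather than
Eq.~(\ref{expand}), at these masses.

We have not recomputed the $\chi_c$ and $\chi_b$ widths, and we do not
claim that Eq.~(\ref{main}) improves the agreement with experiment found
in Ref.~\citen{lattice}. The omitted terms may also be sizable at
physical masses. For example, $\mu_0\approx26M\as^2$ lies below $M$ only
when $\as\lesssim0.2$. The region $\omega\gtrsim M$ in Eq.~(\ref{upper})
contributes at the same order as the $\as^4$ terms in the
$\widehat\Gamma$'s, and the two should be treated together. Our results
do show that the error in Eq.~(\ref{E3}) is not of order $v^2$. A direct
test would be to integrate the lattice correlator with the weight $W(t)$
and to compare the result with a lattice NRQCD value of $H_8/H_1$ at a
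large quark mass.

Coulomb exchange should also affect the color-octet parameter $H_8'$ that
appears in quarkonium production. In that case the octet pair loses
energy to the light fields and can be on shell, so it is no longer
confined to short distances. Our argument, and in particular the bound
in Eq.~(\ref{bound}), does not carry over, and $H_8'$ requires a separate
analysis.

\end{document}
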